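\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Combinatorial Dehn surgery by gluing along disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aitchison and Rubinstein found a combinatorial condition which makes an immersed
surface in a $3$--manifold incompressible, with the $4$--plane, $1$--line and
triple point properties, and used it to study Dehn surgery. A short proof of
their theorem is given, in which the universal cover is assembled by gluing
along disks. The converse is corrected and proved directly.
\end{abstract}

\section{Introduction}

The incompressibility of the canonical surface in a cubed $3$--manifold can be
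recognised by looking at one complementary region at a time. Aitchison and
Rubinstein isolated this fact in their combinatorial version of Dehn's lemma and
the loop theorem \cite[Theorem 4.3]{AR}. Suppose that the faces of an immersed
surface are polygons with at least four sides, and that the complementary regions
contain no non-trivial embedded polygons with fewer than four sides. Then the
surface is incompressible, and its lifts to the universal cover intersect as
simply as possible. Their Dehn surgery criterion and their theorem on cubings
both follow. In this paper we give a simpler proof of this result
(Theorem \ref{T:main}). We do not discuss the separate theorems of \cite{AR} on
hierarchies and topological rigidity.

The proof in \cite{AR} simplifies the intersection of a singular disk with the
surface, by removing $2$--gons and inverting $3$--gons. This is repeated for
each conclusion, and injectivity of the regions is referred to \cite{HRS}. When
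the regions are balls, one can instead pass to the dual cube complex and quote
Gromov's link condition, the Cartan--Hadamard theorem and Sageev's results on
hyperplanes (cf \cite{Gr}, \cite{Sa}). The passage from local to global is then
contained in the quoted theorems.

Our method is to construct the universal cover, so that there is no singular disk
to simplify. The conclusions about planes are all cases of one intersection
property. This property survives when two simply connected pieces are glued along
a disk (Lemma \ref{L:glue}), and there is always another piece to glue on
(Lemma \ref{L:layer}). The only substantial theorem needed is the ordinary loop
theorem, which is used once.

Several ingredients are familiar. Universal covers are described as unions of
pieces glued in succession by Waldhausen \cite{Wa} and Foozwell \cite{Fo} for
Haken manifolds, and by Davis \cite{Da} for reflection groups. Covers are also
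built inductively in metric graph theory (cf \cite{CCG}), and our gluing step is
dual to a case of Mulder's convex expansion of median graphs \cite{Mu}. The
intersection property is a form of the flag condition, which characterises Haken
cells by work of Davis and Edmonds \cite{DE}. Lemma \ref{L:chamber} is essentially
a case of Johannson's loop theorem for boundary patterns \cite{Jo}. We prove it
by the kind of exchange argument used for Maskit's planarity theorem \cite{Ma}.

The theorem in \cite{AR} ends with a converse, which is deduced there from the
work of Hass and Scott \cite{HS}. As printed, this clause is false, since it may
be impossible to make the faces into disks. In Section \ref{S:conv} we prove the
rest of the clause in general, and all of it when the double curves fill the
surface. The idea of cancelling triple points is that of Hass and Scott, but
their results are not used.

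\section{Preliminaries}

In this section we fix terminology and state the hypotheses. Throughout, $M$ is a
compact connected $3$--manifold and $f\colon\bar S\to M$ is a general position
immersion of a closed surface into the interior of $M$, with image $S$. Nothing is
assumed orientable, and $\bar S$ may be disconnected or one-sided. Locally $S$ is a
union of at most three coordinate planes in $\mathbf R^3$, which we call
{\it sheets}.

\begin{defn}
Cutting $\bar S$ along the double curves gives the {\it faces} of $S$. Cutting $M$
along $S$ gives the {\it regions}. (These are the closures considered in
\cite{AR}, taken without identifications on their boundaries.) The boundary of a
region consists of components of $\partial M$ and copies of faces, which we call
{\it tiles}. Tiles meet along {\it edges}, and three edges end at each
{\it vertex}. A {\it chamber} is the universal cover of a region, with the lifted
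tiles, edges and vertices.
\end{defn}

\begin{defn}
Consider loops on the tiles of a region which miss the vertices and are transverse
to the edges. Such a loop is {\it trivial} if it can be deformed through such
loops to a small circle about a point. A trivial loop therefore crosses the edges
$0$, $2$ or $3$ times. We say that $S$ satisfies
\begin{itemize}
\item[-] the {\it face condition} if every face is a disk with at least four sides;
\item[-] the {\it disk condition} if every loop which crosses the edges at most
three times, and bounds an embedded disk in its region, is trivial.
\end{itemize}
\end{defn}

\begin{rem}
Besides the face condition, \cite[Theorem 4.3]{AR} assumes that there are no
embedded $1$--gons, and that embedded $2$--gons and $3$--gons can be shrunk into a
double curve or triple point without changing the number of crossings. These
hypotheses imply the disk condition. Conversely, the manifolds of \cite{AR} are
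$P^2$--irreducible, so $\pi_2(M)=0$ and a disk can be shrunk as soon as its
boundary can.
\end{rem}

\begin{defn}
The surface $S$ is {\it incompressible} if each component of $\bar S$ is
$\pi_1$--injective and is not a sphere or projective plane. Suppose that $S$ lifts
to embedded planes in the universal cover of $M$. It has the {\it $4$--plane
property} if no four planes meet pairwise, and the {\it $1$--line property} if two
planes which meet do so in a single line. It has the {\it triple point property}
if three planes which meet pairwise have a finite, odd number of common points.
\end{defn}

We use the loop theorem in the following form (cf \cite[Theorem 4.2]{He}). If $A$
is a connected surface in the boundary of a $3$--manifold $Y$ and
$\pi_1(A)\to\pi_1(Y)$ is not injective, then some essential simple loop in $A$
bounds an embedded disk in $Y$.

\section{The chambers}

In this section we convert the hypotheses into a statement about a single chamber.
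The face and disk conditions are assumed here and in the next section.

\begin{lem}\label{L:chamber}
The tiles of a chamber are embedded. Two tiles which meet do so in one edge, three
which meet pairwise have exactly one common point, and no four meet pairwise.
\end{lem}

\begin{proof}
Let $C$ be the universal cover of a region $Y$. Let $T$ be the union of the tiles
of $Y$ with the vertices deleted, and let $\tilde T$ be its preimage in $C$. Make
each tile a regular ideal hyperbolic polygon, matching the midpoints of the sides.
Then $T$ and $\tilde T$ are complete hyperbolic surfaces, with a cusp at each
vertex. Consider a loop which crosses some edge and never leaves a tile by the
side through which it entered. Either it winds round a vertex, and so has a
multiple of three crossings, or it is homotopic to a closed geodesic crossing the
same edges.

We claim that {\it no closed geodesic in $\tilde T$ crosses the edges at most three
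times}. Otherwise choose such a geodesic $\gamma$ with the least number $k$ of
crossings and, subject to this, with least length. Only finitely many lengths
occur, as $T$ has finitely many edges. The $k$ chords of $\gamma$ lie in distinct
tiles, since an edge with the same tile on both sides gives a geodesic with one
crossing. So $\gamma$ is simple.

Suppose $\gamma$ meets a translate $\gamma'\neq\gamma$. Since $C$ is simply
connected, two loops on $\partial C$ have even intersection number, so there are
two crossing points $x$ and $y$. Two chords of a tile meet at most once, so these
points lie in different tiles $A$ and $B$. As $k\le3$, each geodesic contains an
arc from $x$ to $y$ which passes directly from $A$ to $B$ over one edge. The two
arcs use different edges, because two tiles glued along one edge form a convex
polygon. Their union is therefore homotopic to a geodesic with two crossings, and
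so $k=2$. But now we may take each arc to be the shorter of the two available.
Their union has corners and is no longer than $\gamma$, so the resulting geodesic
is shorter than $\gamma$. This is a contradiction.

Hence $\gamma$ covers a simple geodesic in $T$. Since $\partial C$ is orientable,
$\gamma$ has a nearby parallel copy, and this covers a two-sided simple loop
$\delta$ in $T$ with at most $k$ crossings. A power of $\delta$ is null-homotopic
in $Y$. By the loop theorem, applied to an annulus about $\delta$, the loop
$\delta$ bounds an embedded disk in $Y$. It is not trivial, being homotopic in $T$
to a closed geodesic. This violates the disk condition and proves the claim.

By the claim, no edge of $C$ has the same tile on both sides, no two tiles share
two edges, and three pairwise adjacent tiles surround a vertex. Vertices have
degree three, so the tiles are embedded and two tiles which meet share an edge.
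If three tiles had two common vertices, each would have two sides. If four tiles
met pairwise, each would have three sides. The face condition excludes both.
\end{proof}

\section{Blocks}

Our aim in this section is to glue chambers together without losing the conclusion
of Lemma \ref{L:chamber}.

\begin{defn}
We define {\it blocks} inductively. A block $N$ comes with a map $p\colon N\to M$
which, away from $\partial M$, identifies a neighbourhood of each point with an
intersection of at most three half-spaces bounded by sheets of $S$. A {\it wall}
of $N$ is a component of the pull-back
\[
\{(x,y)\in N\times\bar S : p(x)=f(y)\},
\]
viewed as a surface mapped into $N$. By the local picture, a wall either has its
interior in the interior of $N$, or lies in $\partial N$. In the latter case it is
called a {\it facet}.
\begin{enumerate}
\item A chamber is a block. Its walls are its tiles.
\item Suppose that embedded facets of blocks $N_1$ and $N_2$ are identified with
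one surface $F$, compatibly with the maps to $M$, and that $N_1$ and $N_2$ lie on
opposite sides of $S$ along $F$. Then $N_1\cup_F N_2$ is a block.
\end{enumerate}
The local picture persists in (2), since near a point of $F$ the two pieces are
$U\times[0,1)$ and $U\times(-1,0]$ for the same open subset $U$ of $F$.
\end{defn}

\begin{lem}\label{L:glue}
A block is simply connected and its walls are embedded compact disks. Any $k$
distinct walls which meet pairwise intersect in a cell of dimension $3-k$. In
particular $k\le3$.
\end{lem}

\begin{proof}
For a chamber this is Lemma \ref{L:chamber}. Let $N=N_1\cup_F N_2$, where the lemma
holds for $N_1$ and $N_2$. Then $N$ is simply connected by van Kampen's theorem.

The arcs in which other sheets meet $F$ depend only on the map $F\to M$. Each other
wall of $N_i$ which meets $F$ does so in exactly one of these arcs. So a wall of
$N$ is either $F$, or a wall of $N_1$ or $N_2$ missing $F$, or the union of a wall
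of $N_1$ and a wall of $N_2$ along one boundary arc. In each case it is an embedded
disk, and its intersection with $N_i$ is empty or a single wall of $N_i$.

Now take $k$ walls of $N$ which meet pairwise. A wall missing $N_1$ is disjoint
from a wall missing $N_2$, so we may suppose that all $k$ meet $N_1$. They meet
pairwise in $N_1$. Indeed, if two of them meet in $N_2$, then both meet $F$, and by
the lemma for $N_2$ they have a common point on $F$. So their intersection in $N_1$
is a $(3-k)$--cell. If one of the walls lies in $N_1$, we are done. Otherwise all
of them cross $F$, and by the same argument their intersection in $N_2$ is also a
$(3-k)$--cell. These two cells meet in the intersection of the $k$ walls with $F$,
which is a $(2-k)$--cell in the boundary of each. So their union is a cell.
\end{proof}

Next we show that a block can be continued across any facet.

\begin{defn}
Let $F$ be a wall of a block, with a chosen side. For each tile $b$ of $F$, take a
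new chamber $C_b$ which has $b$ as a tile and lies on the chosen side. For each
edge of $b$, we say that the other tile of $C_b$ at that edge {\it stands} on it.
If tiles $b$ and $b'$ of $F$ share an edge, then the tiles of $C_b$ and $C_{b'}$
standing on that edge are copies of the same face of $S$, and we identify them.
The resulting space is the {\it layer} $L(F)$.
\end{defn}

\begin{lem}\label{L:layer}
The layer $L(F)$ is a block, and $F$ is one of its facets.
\end{lem}

\begin{proof}
We use induction on the number of tiles of $F$, the case of one tile being clear.
If there are more, then by the description of walls in the previous proof, $F$ was
formed by gluing walls $F_1$ and $F_2$ of smaller blocks along an arc $e$, which is
a whole side of each. By induction $L(F_i)$ is a block with facet $F_i$.

Let $t_1,\dots,t_m$ be the tiles of $L(F_i)$ standing on the successive edges of
$e$. These lie in the boundary of $L(F_i)$, and $t_j$ is joined to $t_{j+1}$ along
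the edge rising from the vertex of $e$ between them. So they lie in one facet
$G_i$. We claim that $G_i$ has no other tiles and no other joins. Suppose that
$G_i$ continues across an edge of $t_j$, where $t_j$ belongs to $C_b$. Then the
other tile $t$ of $C_b$ at this edge has been glued to something, so it stands on
an edge of $b$ interior to $F_i$. The tiles $b$, $t$ and $t_j$ meet pairwise, so
they share a vertex by Lemma \ref{L:chamber}. Hence the given edge rises from an
interior vertex of $e$, as claimed.

Thus $G_1$ and $G_2$ are rows of copies of the same faces, joined in the same way.
The identifications which make $L(F)$ from $L(F_1)$ and $L(F_2)$ therefore glue the
whole facet $G_1$ homeomorphically to the whole facet $G_2$. So $L(F)$ is a block,
with $F_1\cup F_2$ as a facet.
\end{proof}

\section{Incompressibility and Dehn surgery}

We can now assemble the universal cover and read off the theorem of Aitchison and
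Rubinstein.

\begin{thm}\label{T:main}
Let $S$ be an immersed closed surface in a compact $3$--manifold $M$, satisfying
the face and disk conditions. Then $S$ is incompressible and lifts to embedded
planes in the universal cover of $M$. Two planes which meet do so in a single line,
three which meet pairwise have exactly one common point, and no four meet pairwise.
In particular the $4$--plane, $1$--line and triple point properties hold. Moreover
every region is $\pi_1$--injective in $M$.
\end{thm}

\begin{proof}
Let $N_0$ be a chamber. Given the block $N_n$, choose a facet $F$ and attach the
layer on its outer side, to get a block $N_{n+1}=N_n\cup_F L(F)$. Each block has
countably many tiles, so the choices can be made in such a way that every tile is
eventually interior. Let $X$ be the union of the $N_n$. It is simply connected by
Lemma \ref{L:glue}. Each point eventually lies on no facet, so $p\colon X\to M$ is
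a local homeomorphism.

In fact $p$ is a covering. A small coordinate ball $U$ about a point $y$ of $M$ is
cut by $S$ into at most eight convex pieces, all containing $y$. Since each chamber
covers its region, $p^{-1}(U)$ is a union of lifts of these pieces. The lifts
through any one preimage of $y$ fit together to form a copy of $U$.

So $X$ is the universal cover of $M$. The chambers are embedded in $X$, so the
regions are $\pi_1$--injective. A component of the pull-back of $\bar S$ to $X$ is
an increasing union of walls, one in each $N_n$ which it meets. It is therefore
embedded, and it is a surface without boundary in which every compact set lies in
a disk. Hence it is a plane, and $S$ is incompressible. Finally, if $k$ planes meet
pairwise, then so do their walls in $N_n$ for all large $n$. By Lemma \ref{L:glue},
$k\le3$. For $k=3$ the intersection is one point. For $k=2$ it is a $1$--manifold
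without boundary which is an increasing union of arcs, and so is a line.
\end{proof}

\begin{rems}
\begin{enumerate}
\item No irreducibility assumption was used.
\item For the canonical surface of a closed $3$--manifold with a cubing of
non-positive curvature, the faces are dual to the edges of the cubing and the
regions are balls dual to its vertices. The face condition says that edges have
degree at least four, and the disk condition is the condition on short cycles in
the vertex links. So we also recover \cite[Theorem 3.1]{AR}.
\end{enumerate}
\end{rems}

Following \cite{AR}, call $M$ {\it almost cubed} if it is $P^2$--irreducible and
contains a surface satisfying the face and disk conditions. The Dehn surgery
criterion \cite[Corollary 4.5]{AR} is as follows.

\begin{cor}
Let $M$ be almost cubed, with surface $S$, and suppose that each component of
$\partial M$ has a collar which is a region. Form $M'$ by attaching a handlebody to
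each component of $\partial M$. If the boundary of every meridian disk, pushed
across the collar onto $S$, meets the double curves at least four times, then $M'$
is almost cubed. In particular $S$ is incompressible in $M'$.
\end{cor}

\begin{proof}
The only new regions are handlebodies. An embedded disk in one of these with at
most three crossings is not a meridian disk. So its boundary bounds a disk in the
old collar, and is trivial. Hence both conditions hold in $M'$.

For irreducibility, recall that a compact $3$--manifold is $P^2$--irreducible if
and only if its universal cover is irreducible (\cite{MSY}, \cite{Du}). A sphere
inside a chamber of $M$ thus bounds a ball in the universal cover of $M$. The ball
cannot contain one of the planes, so it lies in the chamber. Therefore the old
chambers are irreducible, as are the universal covers of the handlebodies. Gluing
along disks preserves irreducibility, and every sphere in the universal cover of
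$M'$ lies in a block. So this cover is irreducible.
\end{proof}

\section{The converse}\label{S:conv}

The last clause of \cite[Theorem 4.3]{AR} asserts that an incompressible surface
with the $4$--plane, $1$--line and triple point properties can be homotoped to
satisfy the face and disk conditions. This needs a proviso.

\begin{exam}
The torus $T^2\times\{\mathrm{pt}\}$ in $T^3$ has the three properties, since its
lifts are disjoint. A homotopic surface satisfying both conditions would have a
triple point. By Theorem \ref{T:main}, this lifts to the only common point of three
planes. But $\pi_1(T^2)$ preserves every plane and acts freely, which is
impossible.
\end{exam}

We say that the double curves {\it fill} $\bar S$ if they meet every essential loop
in $\bar S$, however they are homotoped.

\begin{thm}\label{T:conv}
Suppose that $M$ is $P^2$--irreducible and that $S$ is incompressible and lifts to
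embedded planes with the $4$--plane, $1$--line and triple point properties. Then
$S$ can be homotoped so that the disk condition holds, every face is
$\pi_1$--injective, and every face which is a disk has at least four sides. The
homotopy classes of the double curves in $\bar S$ are unchanged. So if these curves
fill $\bar S$, the face condition holds as well.
\end{thm}

\begin{proof}
By the sphere and projective plane theorems, $M$ is aspherical. So $\pi_2(M)=0$ and
$\pi_1(M)$ is torsion-free, and no non-trivial covering translation preserves a
non-empty compact set. We work in the universal cover. Call three planes a
{\it triad} if they meet pairwise at the outset. By the triple point property, no
non-trivial translation preserves a triad. Our homotopies will maintain the
following:
\begin{enumerate}
\item[(i)] The planes are embedded, and disjoint planes stay disjoint.
\item[(ii)] Each triad has a finite, odd number of common points.
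\item[(iii)] The intersection of two planes which are in no common triad is
unchanged.
\end{enumerate}
By (i) the $4$--plane property persists. So within a plane, the double curves are
embedded and no three of them cross pairwise.

\medskip\noindent{\bf Step 1}\quad
Suppose that a face $B$ of a plane $P$ is a $2$--gon, with sides on $Q$ and $R$. A
translation taking $B$ to a face which meets $B$ would take a corner to a corner,
and so would preserve the triad $\{P,Q,R\}$. Hence a neighbourhood of $B$ embeds in
$M$. In this neighbourhood, push $Q$ across $B$ and just past $R$. This removes two
triple points and alters only the intersections among $P$, $Q$ and $R$.

Suppose instead that a face $B$ of $P$ is a disk bounded by a circle $c$ of
$P\cap Q$ with no triple points. Let $E$ be the disk bounded by $c$ in $Q$. The
circle $c$ is disjoint from its translates, so $B$ embeds in $M$. Also $E$ embeds
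in $\bar S$, since by Brouwer's theorem two translates of $E$ cannot be nested.
Replace a slight enlargement of $E$ by a parallel copy of $B$ with the same
boundary. This is a homotopy of $S$, as $\pi_2(M)=0$. It creates no intersections,
and it deletes $c$ and the double curves inside $E$. These are circles, so any two
cross an even number of times. Replacing the translates of $E$ one at a time, we
see that (ii) is maintained.

Both moves respect (i)--(iii). Each reduces the pair consisting of the number of
triple points and the number of double curves in $M$, ordered lexicographically.
So we may assume that neither move is possible.

\medskip\noindent{\bf Step 2}\quad
The double curves in each plane are now lines, any two of which cross at most once.
For otherwise some disk in a plane is bounded by a double circle or by two arcs of
double curves. Choose such a disk minimal under inclusion. A double curve entering
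it cannot join the interiors of two sides, since three curves would then cross
pairwise. So it would cut off or enclose a smaller such disk. Hence no curve
enters, and the disk is a face to which Step 1 applies.

\medskip\noindent{\bf Step 3}\quad
We recover the $1$--line property. By (iii), it suffices to consider planes $Q$ and
$R$ in a triad $\{P,Q,R\}$. By (ii), some line $\ell$ of $Q\cap R$ meets $P$. The
group preserving both $Q$ and $R$ is cyclic, since it acts freely and properly on
their original line of intersection. Each line of $Q\cap R$ covers a closed double
curve, and so is preserved by a non-trivial element of this group. Thus the lines
of $Q\cap R$ are parallel in $Q$ and in $R$.

Suppose there is more than one, and let $\ell'$ be next to $\ell$ in $Q$. The strips
between $\ell$ and $\ell'$ in $Q$ and in $R$ form an embedded open annulus $A$. It
is preserved, with compact quotient, by some $g\neq1$ which preserves $Q$ and $R$.
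No non-trivial power of $g$ preserves $P$, and the planes are locally finite, so
$P\cap A$ is compact. Hence $P\cap A$ contains a simple loop meeting $\ell$. By
Step 2, each arc of this loop in either strip runs from one side of the strip to
the other. So the loop winds round $A$ in a constant direction and, being simple,
winds round once. It is then a $2$--gon in $P$, contrary to Step 2.

So the same pairs of planes meet as before, each pair in one line. The homotopy
classes of the corresponding double curves are determined by the stabilisers of
the planes, and so have not changed. By (ii) and Step 2, three planes which meet
pairwise now have exactly one common point.

\medskip\noindent{\bf Step 4}\quad
Each face of a plane is a complementary component of a family of lines, so it is
simply connected. Thus the faces of $S$ are $\pi_1$--injective. A face which is a
disk has at least four sides, by Step 2 and the $4$--plane property. A face of a
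plane has at most one edge on any line, since a second line crossing between two
such edges would separate them.

Finally, take a loop on the tiles of a region, with $k\le3$ crossings, which bounds
a disk. Lift it to the boundary of a complementary component $C$ of the planes. The
loop changes plane at each crossing, so $k\ne1$. If $k=2$, the two edges crossed lie
on the same line and the same face, so they coincide. If $k=3$, the edges lie on
the three lines through the common point $x$ of three planes. Each of these edges
ends at $x$. For otherwise a fourth plane separates that edge, and hence $C$, from
$x$. It then meets all three lines, contrary to the $4$--plane property. Since the
faces are simply connected, the loop is trivial in every case.
\end{proof}

\end{document}
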